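\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\ACC}{\mathsf{ACC}^0}
\newcommand{\CC}{\mathsf{CC}^0}
\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\Ppoly}{\mathsf{P}/\mathrm{poly}}
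\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Modular quantifiers, ultrafilter equations\\ and the Straubing property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ultrafilter equations of the language classes obtained by stacking
layers of quantifiers over arbitrary numerical predicates. Such a class has a
basis of equations which change few letters if, and only if, it cannot compute
$\AND$ on infinitely many lengths. Thus one block of quantifiers over a finite
semiring has such a basis exactly when the semiring is a ring, every basis for
$\AC$ or $\ACC$ must change about half of the letters, and finding such a basis
for $\CC$ is equivalent to a circuit lower bound. We then show that the principle
behind Straubing's conjecture fails when quantifiers modulo two different primes
are nested. For modular logic it fails for separation, and under two first-order
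quantifiers it fails for membership.
\end{abstract}

\section{Introduction}

A regular language which is first-order definable with arbitrary numerical
predicates is already definable with predicates that a finite automaton can
check. This theorem of Barrington, Compton, Straubing and Th\'erien~\cite{BCST}
is the logical form of the fact that $\AC$ circuits cannot count modulo an
integer. Straubing conjectured that it remains true when modular quantifiers are
used alongside the first-order ones, or in their place~\cite{Straubing}. The
first case would separate $\ACC$ from $\NC$, and the second would show that
circuits made of modular gates cannot compute $\AND$. Both are open for every
modulus with two distinct prime factors. The second is open even for two nested
blocks of quantifiers, where it is a weak form of the constant degree hypothesis
of~\cite{BST}; see~\cite{KS} for a recent account.

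Gehrke, Petri\c{s}an and Reggio~\cite{GPR} approach these classes one layer at a
time. Given a topological recogniser for a formula, they build a recogniser for
its quantification over a semiring. Their stated aim is to obtain meaningful
ultrafilter equations for logically defined classes, and they leave open what a
layer of quantifiers does to equations. In this paper we determine when the
resulting equations can be local, and we show that they need not reflect the
equations of the regular case.

Sections~\ref{s:intro-eq} and~\ref{s:intro-str} explain the two questions and
recall earlier work. Section~\ref{s:intro-contrib} states the results.

\subsection{Equations beyond regular languages}\label{s:intro-eq}

Every Boolean algebra of languages is defined by equations between ultrafilters
on words~\cite{GGP}. For a layer of quantifiers the full set of equations can be
read off from~\cite{GPR}: two ultrafilters are identified when they induce the
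same semiring-valued measure. This restates the definition of the quantifier, and
the real problem is to find a simple basis.

The model is the theorem of Gehrke, Krebs and Pin~\cite{GKP} on one existential
quantifier over unary numerical predicates. Each of their equations rewrites at
most three letters of a word. Za\"idi~\cite{Zaidi} described the dual space for
predicates of any fixed arity, and obtained equations for arity one. Equations
for related constructions appear in~\cite{CK,GPR16}. Our first question is how far
bases which rewrite few letters can reach.

\subsection{The Straubing property}\label{s:intro-str}

Let $\F$ be a fragment of logic. Write $\F[\N]$ and $\F[\Reg]$ for the languages
it defines with arbitrary and with regular numerical predicates. The fragment has
the \emph{Straubing property} if every regular language of $\F[\N]$ lies in
$\F[\Reg]$. Besides first-order logic, known cases include modular quantifiers
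with a prime power modulus~\cite{Straubing} and, for languages with a neutral
letter, the level $\Sigma_2$~\cite{BCPZ}.

There is also a \emph{separation form} of the property: two regular languages
separated by a member of $\F[\N]$ are separated by a member of $\F[\Reg]$. It is
the natural form from the viewpoint of duality, because it amounts to saying that
every profinite equation of $\F[\Reg]$ is the projection of an ultrafilter
equation of $\F[\N]$. Our second question is whether these properties survive the
addition of layers.

\subsection{Contributions}\label{s:intro-contrib}

Section~\ref{s:local} answers the first question. By Theorem~\ref{t:local}, a
class closed under local reductions either has, for every $\epsilon>0$, a basis
which rewrites at most $n^\epsilon$ of the $n$ letters, or has no basis which
rewrites at most $\delta n$ letters for any $\delta<1/2$. The second alternative
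holds exactly when the class computes $\AND$ on infinitely many lengths. In
particular:
\begin{itemize}
\item one block of quantifiers over a finite semiring $S$ has a local basis if,
  and only if, $S$ is a ring, so the equations of~\cite{GKP} have no local
  analogue for the whole existential block;
\item for $\AC$ and $\ACC$ the threshold is exactly $1/2$;
\item for $\CC[q]$, the existence of a local basis is equivalent to the
  almost-everywhere lower bound for $\AND$.
\end{itemize}

Sections~\ref{s:regular} and~\ref{s:primes} answer the second question in the
negative, for every modulus $q$ which is not a prime power.
\begin{itemize}
\item The separation form is false for the logic of quantifiers modulo $q$,
  already with two nested blocks (Theorem~\ref{t:separation}).
  Theorems~\ref{t:roots} and~\ref{t:converse} give a sufficient condition and a
  closely matching necessary condition for separability.
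\item The Straubing property itself is false for first-order logic over such
  modular formulae, already for the prefix $\exists\forall$
  (Theorem~\ref{t:membership}).
\end{itemize}
We know of no earlier counterexample to the Straubing property for a fragment
given by a prefix of first-order and modular blocks. The upper bound in
Theorem~\ref{t:membership} uses the method of Hansen and Kouck\'y~\cite{HK}.

All the proofs are elementary, apart from the cited theorems of Ajtai and Ash. We
neither prove nor refute the two cases of Straubing's conjecture recalled above,
and we prove no new lower bound for $\CC$ or $\ACC$.

\section{Preliminaries}

\subsection{Logic on words}

Let $A$ be a finite alphabet. Formulae speak about the positions $1,\dots,n$ of a
word through letter predicates $P_a(x)$ and \emph{numerical predicates}, whose
truth depends only on $n$ and on their arguments. An assignment to a finite set
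$V$ of variables is written on the word as marks. This gives a \emph{marked word}
over $A\times 2^V$, and we identify $A$ with the set of unmarked letters. A monoid
morphism $h$ defined on $(A\times2^V)^*$ \emph{recognises} a formula if the truth
of the formula on a marked word depends only on its image under $h$. A numerical
predicate is \emph{regular} if it is recognised by a morphism into a finite monoid
whose value on a letter depends only on the marks.

Let $S$ be a finite semiring with $0\neq1$, and let $s\in S$. The formula
$\Q_s\bar x.\varphi$ holds if the number $m$ of tuples $\bar x$ satisfying
$\varphi$ is such that $m\cdot 1=s$ in $S$. We call $\Q_s\bar x$ a \emph{block}.
The Boolean semiring gives the existential quantifier and its negation, and $\Z_q$
gives the quantifiers modulo $q$. We use the following fragments.
\begin{itemize}
\item $\Q_S$: Boolean combinations of sentences $\Q_s\bar x.\varphi$, with
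  $\varphi$ quantifier-free.
\item $\MOD_q$: formulae built with Boolean connectives and blocks modulo divisors
  of $q$. We write $\MOD$ when all moduli are allowed.
\item $\FO\circ\MOD_q$: the closure of $\MOD_q$ under Boolean connectives and
  first-order quantifiers. Its subfragment $\Sigma_k\circ\MOD_q$ consists of the
  $\MOD_q$ formulae preceded by $k$ alternating first-order blocks, the first one
  existential.
\end{itemize}
Recall that $\FO[\N]=\AC$, $\MOD_q[\N]=\CC[q]$ and
$(\FO+\MOD_q)[\N]=\ACC[q]$, all classes being non-uniform~\cite{BCST,Straubing}.

A language $R$ \emph{separates} $K$ from $L$ if $K\subseteq R$ and
$L\cap R=\emptyset$. A letter $e$ is \emph{neutral} for a language if inserting or
deleting it never affects membership.

\subsection{Stone duality and equations}

An \emph{equation} is an ultrafilter $\gamma$ on $A^*\times A^*$. Its two
marginals $\mu,\nu$ are points of the Stone--\v{C}ech compactification
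$\beta(A^*)$, and every pair of points arises in this way. A language $L$
\emph{satisfies} $\gamma$ if $L\in\mu\iff L\in\nu$, that is, if
\[
\{(u,v)\mid u\in L\iff v\in L\}\in\gamma .
\]
An \emph{equation of} a Boolean algebra $\B$ of languages is one satisfied by all
its members. A set of equations is a \emph{basis} of $\B$ if the languages
satisfying them are exactly the members of $\B$. A \emph{$\B$-colouring} is a map
from $A^*$ to a finite set whose fibres belong to $\B$.

\begin{lemma}\label{l:compact}
Let $D\subseteq A^*\times A^*$. A language $L$ satisfies all the equations
$\gamma$ of $\B$ with $D\in\gamma$ if, and only if, there is a $\B$-colouring $c$
such that
\begin{equation}\label{e:colour}
(u,v)\in D\ \text{ and }\ c(u)=c(v)\quad\text{imply}\quad u\in L\iff v\in L .
\end{equation}
\end{lemma}
\begin{proof}
Every equation of $\B$ contains the set $\{(u,v)\mid c(u)=c(v)\}$ for every
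$\B$-colouring $c$, which gives one direction. Conversely, suppose that for each
$c$ the set of pairs violating~\eqref{e:colour} is non-empty. Two colourings have
a common refinement, so these sets lie in a common ultrafilter. It contains $D$,
it is an equation of $\B$, and $L$ does not satisfy it.
\end{proof}

\section{Local equations}\label{s:local}

Write $d(u,v)$ for the Hamming distance between words of equal length.

\begin{definition}
Let $\rho$ be a function from the natural numbers to the non-negative reals. An
equation is \emph{$\rho$-local} if it contains the set
\[
D_\rho=\{(u,v)\mid |u|=|v| \text{ and } d(u,v)\le\rho(|u|)\}.
\]
\end{definition}

\subsection{Closed classes}

A map $f\colon A^*\to C^*$ is a \emph{local reduction} if $|f(w)|$ is a
polynomially bounded function of $|w|$, and there is $k$ such that, on each $A^n$,
each letter of $f(w)$ is a function of at most $k$ letters of $w$. These functions
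may depend on $n$ in an arbitrary way.

\begin{definition}
A \emph{closed class} $\B$ assigns to each alphabet $A$ a Boolean algebra
$\B(A)\subseteq\Ppoly$ of languages over $A$, in such a way that
$\{1\}\in\B(\{0,1\})$ and $\B$ is closed under preimages by local reductions. It
\emph{avoids $\AND$} if no member of $\B(\{0,1\})$ agrees with $0^*$ on infinitely
many lengths.
\end{definition}

Taking preimages of $\{1\}$, we see that a closed class contains the finite
languages, and the languages in which membership depends only on the length.

\begin{example}
The classes $\AC$, $\CC[q]$, $\ACC[q]$, $\mathsf{TC}^0$ and $\NC$ are closed. So
is $\Q_S[\N]$. Indeed, on words of length $n\ge2$, its sentences count how many
conditions hold in a polynomially long list, each condition depending on boundedly
many letters. This description is stable under local reductions, and the finite
languages are easily defined.
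\end{example}

A \emph{cube} of dimension $m$ in $A^n$ is a map $g\colon\{0,1\}^m\to A^n$ each of
whose output letters depends on at most one input bit.

\begin{lemma}\label{l:cube}
Let $\B$ be a closed class which avoids $\AND$, let $R\in\B(A)$ and let
$\epsilon>0$. For all large $n$ and every cube $g$ of dimension $m\ge n^\epsilon$
in $A^n$, there is $z\ne0$ such that $g(z)\in R\iff g(0)\in R$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples for infinitely many $n$. Passing to a
subsequence, and complementing $R$ if necessary, we may assume that their
dimensions $m$ are distinct and that $g(0)\in R$ for all of them. Since
$n\le m^{1/\epsilon}$, these cubes form a local reduction, if we send the words of
all other lengths to the empty word. The preimage of $R$ agrees with $0^*$ on
infinitely many lengths, a contradiction.
\end{proof}

\begin{lemma}\label{l:dense}
Let $\B$ be a closed class. Suppose that for each $R\in\B(A)$ and all large $n$,
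either $R\cap A^n$ is empty or every word of $A^n$ is within distance
$(\rho(n)-1)/2$ of it. Then $\B(A)$ has a basis of $\rho$-local equations.
\end{lemma}
\begin{proof}
Let $L$ satisfy the $\rho$-local equations of $\B(A)$, and let $c$ be a colouring
given by Lemma~\ref{l:compact}. Let $R$ be a fibre of $c$, let $n$ be large and
let $u,v\in R\cap A^n$. Join $u$ to $v$ by a path which changes one letter at a
time, and replace each word of the path by a nearest word of $R\cap A^n$. We
obtain a path from $u$ to $v$ inside $R$ with steps of length at most $\rho(n)$.
By~\eqref{e:colour}, $u\in L\iff v\in L$.

Hence, apart from finitely many words, $L\cap R$ is the set of words of $R$ whose
length lies in some set of integers. So $L\cap R\in\B(A)$ for each fibre $R$, and
$L\in\B(A)$.
\end{proof}

\subsection{The dichotomy}

The obstruction to locality comes from Gallager's codes~\cite{Gallager}. We
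include a proof of the version we need.

\begin{lemma}\label{l:codes}
For $0<\delta<1/2$ there are $k$ and $c>0$ such that, for all large $n$, some
linear code in $\{0,1\}^n$ of dimension at least $cn$ and minimum distance greater
than $\delta n$ is defined by at most $n$ parity checks, each involving at most
$k$ positions.
\end{lemma}
\begin{proof}
Let $H<1$ be the binary entropy of $\delta$. Put $\kappa=(1-H)/2$ and
$\eta=\min(\kappa/4,\delta/2)$. As $1-\kappa>H$, we can choose $k$ with
\[
(1-\kappa)\log_2\frac{2}{1+(1-2\eta)^k}>H .
\]
Draw $\lfloor(1-\kappa)n\rfloor$ independent checks, each the sum of $k$
independent uniform positions. A word whose weight lies in $[\eta n,\delta n]$
passes one check with probability at most $(1+(1-2\eta)^k)/2$, and there are at
most $2^{Hn}$ such words. So, for large $n$, some choice of checks rejects all of
them.

Since $2\eta\le\delta$, the codewords of weight less than $\eta n$ now form a
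subspace. Let $Z$ be the union of their supports. Their average weight is $|Z|/2$,
so $|Z|<2\eta n\le\kappa n/2$. Add the checks $x_i=0$ for $i\in Z$. The resulting
code has minimum distance greater than $\delta n$ and at most $(1-\kappa/2)n$
checks.
\end{proof}

\begin{theorem}\label{t:local}
For a closed class $\B$, the following are equivalent.
\begin{enumerate}
\item For every $A$ and $\epsilon>0$, $\B(A)$ has a basis of $n^\epsilon$-local
  equations.
\item For some $0<\delta<1/2$, $\B(\{0,1\})$ has a basis of $\delta n$-local
  equations.
\item $\B$ avoids $\AND$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. A $\sqrt n$-local equation which is not $n/4$-local contains
a finite set, so it is principal. As $\B$ contains the finite languages, a
principal equation of $\B$ is trivial and can be dropped from the basis.

$(2)\Rightarrow(3)$. Suppose that $Z\in\B(\{0,1\})$ agrees with $0^*$ on an
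infinite set $I$ of lengths, all large enough for Lemma~\ref{l:codes}. For
$n\in I$, let $C_n$ be the code given by that lemma. Listing the values of its
checks, padded with zeros to length $n$, is a local reduction. Hence
$C=\bigcup_{n\in I}C_n$ belongs to $\B$.

Every $L\subseteq C$ satisfies~\eqref{e:colour} for $D=D_{\delta n}$ and the
colouring by membership in $C$. Indeed, two words of the same colour at distance
at most $\delta n$ are equal or both outside $C$. So every $L\subseteq C$
satisfies all $\delta n$-local equations of $\B$. But $C_n$ has at least
$2^{2^{cn}}$ subsets, while there are only $2^{n^{O(\log n)}}$ circuits of size
$n^{\log n}$. Therefore some $L\subseteq C$ is outside $\Ppoly$, and so outside
$\B$.

$(3)\Rightarrow(1)$. Let $R\in\B(A)$ and $x\in A^n$, and let $y$ be a word of
$R\cap A^n$ nearest to $x$. Let $g$ be the cube of dimension $d(x,y)$ which starts
from $g(0)=y$ and replaces letters of $y$ by the differing letters of $x$. For
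$z\ne0$ the word $g(z)$ is closer to $x$ than $y$ is, so $g(z)\notin R$. By
Lemma~\ref{l:cube}, $d(x,y)<n^{\epsilon/2}$ for large $n$. Now apply
Lemma~\ref{l:dense}.
\end{proof}

The nearest-word argument in the last paragraph is also the one used to solve
program satisfiability over groups by searching a Hamming ball~\cite{BMMTT}.

\begin{corollary}
The class $\CC[q]$ has $n^\epsilon$-local bases for all $\epsilon>0$ if, and only
if, no family of constant-depth, polynomial-size circuits of $\MOD_q$ gates
computes $\AND$ on infinitely many lengths.\qed
\end{corollary}

The constant $1/2$ in Theorem~\ref{t:local} is optimal.

\begin{proposition}
Let $\B$ be a closed class containing $\AC$, and let $\delta\ne1/2$ be positive.
Then $\B(\{0,1\})$ has a basis of $\delta n$-local equations if, and only if,
$\delta>1/2$.
\end{proposition}
\begin{proof}
By Theorem~\ref{t:local} we need only treat $\delta=1/2+\epsilon$. Let $L$ satisfy
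the $\delta n$-local equations of $\B$, and let $R$ be a fibre of a colouring given
by Lemma~\ref{l:compact}. It suffices to separate $R\cap L$ from $R\setminus L$ in
$\AC$.

Write the words of length $n$ in these two languages as sets
$U,V\subseteq\{\pm1\}^n$, which we may assume non-empty. By~\eqref{e:colour},
$\langle u,v\rangle<-2\epsilon n$ for all $u\in U$ and $v\in V$. Let $z$ be the
point of the convex hull of $U$ nearest to the origin. Then
$\langle z,u\rangle\ge0$ on $U$, and $\langle z,v\rangle<-2\epsilon n$ on $V$. Fix
an integer $t\ge2/\epsilon$. Each $z_i\in[-1,1]$ is within $\epsilon/2$ of an
average of $t$ signs. Hence there is a list of $tn$ literals $\pm w_i$ whose
average is at least $-\epsilon/2$ on $U$ and less than $-3\epsilon/2$ on $V$.
Estimating an average of bits to within a constant is in $\AC$, by a theorem of
Ajtai~\cite{Ajtai}.
\end{proof}

\subsection{One block of semiring quantifiers}

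For a single block we obtain an unconditional classification.

\begin{theorem}\label{t:rings}
Let $S$ be a finite semiring with $0\ne1$. If $S$ is a ring, then $\Q_S[\N]$ has a
basis of $\rho$-local equations for every function $\rho$ tending to infinity,
however slowly. Otherwise, over $\{0,1\}$, it has no basis of $\delta n$-local
equations for any $\delta<1/2$.
\end{theorem}
\begin{proof}
If $S$ is not a ring, then $m\cdot1\ne0$ for all $m\ge1$. So $\Q_0x.P_1(x)$
defines $0^*$, and Theorem~\ref{t:local} applies.

Let $S$ be a ring of characteristic $q$, and let $R\in\Q_S[\N]$. There are $k,t$
such that each $R\cap A^n$ is a union of fibres of a map $P\colon A^n\to\Z_q^t$
which is a sum of functions of at most $k$ letters. By Lemma~\ref{l:dense} it
suffices to bound, independently of $n$, the distance $m$ from a word $x$ to a
nearest word $y\in R\cap A^n$.

Let $g$ be the cube from $y$ to $x$ used above, and write
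\[
P(g(z))=\sum_{|I|\le k}c_I\prod_{i\in I}z_i .
\]
Put $M=q\cdot k!$. If $m$ exceeds a bound depending only on $q,k,t$, Ramsey's
theorem gives a set $J$ of $M$ indices such that $c_I$ depends only on $|I|$ for
$I\subseteq J$. For $1\le j\le k$, the number
$\binom Mj=\frac Mj\binom{M-1}{j-1}$ is divisible by $q$. So the indicator $z$ of
$J$ satisfies $P(g(z))=P(y)$. Then $g(z)$ is in $R$ and is closer to $x$ than $y$
is, a contradiction.
\end{proof}

\begin{remark}
The code in the proof of Theorem~\ref{t:local} is defined by one universal block
of a fixed arity. From that arity on, the Boolean combinations of existential
sentences therefore have no basis which rewrites a bounded number of letters.
\end{remark}

\section{Modular quantifiers with regular predicates}\label{s:regular}

We now prepare the two counterexamples, by proving what cannot be done with
regular predicates. The next lemma is a variant of the known algebraic description
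of $\MOD[\Reg]$ (see~\cite[Chapter~VII]{Straubing}). We need it for formulae with
free variables, and it follows quickly from the construction of~\cite{GPR}.

Fix a letter $e\in A$. A morphism $h$ from $(A\times2^V)^*$ to a finite monoid $M$
is \emph{reversible with period $N$} if $f=h(e^N)$ is idempotent and, for every
unmarked word $z$ of length divisible by $N$, some positive power of $fh(z)f$
equals $f$. In that case $fh(z)f$ belongs to the group of units of the monoid
$fMf$. Any multiple of a period is a period, and a finite product of reversible
morphisms is reversible.

\begin{lemma}\label{l:reversible}
Every $\MOD$ formula with regular numerical predicates is recognised by a
reversible morphism.
\end{lemma}
\begin{proof}
A letter predicate is recognised by a morphism which sends the unmarked letters to
the identity. A regular numerical predicate is recognised by a morphism whose value
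on an unmarked word depends only on its length. Both are reversible. Boolean
connectives are handled by products. A modular block is a Boolean combination of
nested quantifiers on single variables, so it remains to treat $\Q_sx.\varphi$
over $\Z_q$.

Let $h$ be a reversible morphism into $M$ recognising $\varphi$, with period $N$
and idempotent $f$. Let $\Z_q[M]$ be the monoid ring. Following~\cite{GPR}, give
$\Z_q[M]\times M$ the product
\[
(\mu,m)(\mu',m')=(\mu m'+m\mu',\,mm').
\]
Put $h'(w)=\bigl(\sum_i h(w^{(i)}),\,h(w)\bigr)$, where $w^{(i)}$ is $w$ with the
mark $x$ added at position $i$. This is a morphism, and it recognises
$\Q_sx.\varphi$.

Choose a multiple $N'$ of $N$ such that $F=h'(e^{N'})=(\phi,f)$ is idempotent.
Then $\phi=\phi f+f\phi$. Multiplying by $f$ on both sides gives $f\phi f=0$. For
$m\in fMf$ and $\nu\in f\Z_q[M]f$, write
\[
\langle\nu,m\rangle=(\phi m+\nu+m\phi,\ m).
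\]
Thus $F=\langle0,f\rangle$. As $m\phi m'=0$ for $m,m'\in fMf$, we have
\begin{equation}\label{e:product}
\langle\nu,m\rangle\langle\nu',m'\rangle=\langle\nu m'+m\nu',\ mm'\rangle .
\end{equation}
Let $z$ be unmarked, of length divisible by $N'$, and let $h'(z)=(\mu,m_0)$. Using
$\phi=\phi f+f\phi$ again, we find
\[
Fh'(z)F=\langle\nu,m\rangle,\qquad\text{where } m=fm_0f
\text{ and } \nu=f(\phi m_0+\mu+m_0\phi)f .
\]
By hypothesis $m^j=f$ for some $j\ge1$. By~\eqref{e:product},
$\langle\nu,m\rangle^j=\langle\nu',f\rangle$ for some $\nu'$, and then
$\langle\nu,m\rangle^{jq}=\langle q\nu',f\rangle=F$.
\end{proof}

Let $A=\{a,b,e\}$, and let $p$ be a prime. We consider three regular languages
with neutral letter $e$. Writing $w^\circ$ for the word $w$ with the letters $e$
erased, they are
\begin{align*}
K_0&=\{w\mid w^\circ\in a(ba)^*\},\\
L_0&=\{w\mid w^\circ\in b^*\},\\
E_p&=\{w\mid \text{the number of occurrences of the factor $ab$ in $w^\circ$ is
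  $1$ modulo $p$}\}.
\end{align*}
Given finitely many reversible morphisms with a common period $N$, put
$\bar c=e^Nce^{2N-1}$ for $c\in\{a,b\}$. Each morphism sends $\bar a$ and $\bar b$
to units of its monoid $fMf$. Let $j\ge2$ be a common multiple of the orders of all
such units.

\begin{proposition}\label{p:insep}
No language of $\MOD[\Reg]$ separates $K_0$ from $L_0$.
\end{proposition}
\begin{proof}
Let $h$ be a reversible morphism recognising the language. In the group of units,
\[
h\bigl(\bar a(\bar b\bar a)^{j-1}\bigr)
=h(\bar a)\bigl(h(\bar b)h(\bar a)\bigr)^{-1}
=h(\bar b)^{-1}=h\bigl(\bar b^{\,j-1}\bigr).
\]
The first word is in $K_0$ and the last is in $L_0$.
\end{proof}

\begin{proposition}\label{p:undef}
The language $E_p$ is not in $(\FO\circ\MOD)[\Reg]$.
\end{proposition}
\begin{proof}
Suppose a sentence $\chi$ defines it. Choose a reversible morphism for each maximal
$\MOD$ subformula of $\chi$. Let $\tau\colon\{a,b\}^*\to A^*$ be the morphism with
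$\tau(a)=\bar a^j$ and $\tau(b)=\bar b^j$. These two blocks have the same length,
and each of our morphisms sends both of them to its idempotent $f$.

A position of $\tau(t)$ is a position of $t$ together with an offset in a block.
Consider a marked version of $\tau(t)$. Its image is the product of the images of
the marked blocks, with one factor $f$ for each maximal non-empty run of unmarked
blocks. So the truth of a maximal $\MOD$ subformula depends only on the offsets of
its variables, on the letters and the relative order of the corresponding positions
of $t$, and on which of the gaps before, between and after these positions are
empty. For fixed offsets, this is a property of $t$ definable in $\FO[<]$.

Replace each first-order quantifier of $\chi$ by a quantifier over positions of $t$
and a finite disjunction or conjunction over offsets. This shows that
$\tau^{-1}(E_p)$ is definable in $\FO[<]$, so its syntactic monoid is
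aperiodic~\cite{MP}. However, $(ab)^i\in\tau^{-1}(E_p)$ exactly when $i\equiv1$
modulo $p$.
\end{proof}

\section{Nesting two primes}\label{s:primes}

Throughout this section $p$ and $r$ are distinct primes.

\subsection{Sums of linear tests}

A \emph{test} on $A^n$ is a condition of the form $\sum_ic_i(w_i)=t$, where
$c_i\colon A\to\Z_r$ and $t\in\Z_r$. For instance, $w_i=a$ is a test. We write
$[\,\cdot\,]$ for the truth value of a condition. A \emph{$(p,r)$-sum} of size $s$
is a function $A^n\to\Z_p$ which is a sum of $s$ truth values of tests, with
repetitions allowed.

If $pr$ divides $q$, the value of a $(p,r)$-sum of polynomial size is expressed,
for $n\ge2$, by a formula of $\MOD_q[\N]$ with two nested blocks. The outer block,
modulo $p$, ranges over tuples of positions which number the terms. The inner
quantifiers count modulo $r$, for each $c\in\Z_r$, the positions $i$ with
$c_i(w_i)=c$. The same applies to a family of sums indexed by free variables.

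The following lemma is standard; compare~\cite{BST,HK}.

\begin{lemma}\label{l:and}
The truth value of a conjunction of $T$ tests is a $(p,r)$-sum of size at most
$2pr^T$.
\end{lemma}
\begin{proof}
Write the conjunction as $v(w)=0$, where $v(w)\in\Z_r^T$ lists the differences
between the two sides of the tests. A non-zero linear form on $\Z_r^T$ takes the
values $0$ and $1$ equally often. Hence
\[
\sum_{\lambda\in\Z_r^T}\bigl([\lambda\cdot v(w)=0]-[\lambda\cdot v(w)=1]\bigr)
=r^T\,[v(w)=0].
\]
Each bracket on the left is a test, and $r^T$ is invertible modulo $p$.
\end{proof}

\begin{corollary}\label{c:tree}
Let $pr$ divide $q$. Suppose a language is decided by decision trees of bounded
branching and depth $O(\log n)$, whose queries are computed by $\CC[q]$ circuits
with common bounds on depth and size. Then it is in $\CC[q]$. If each answer to
each query is a test, its indicator is a $(p,r)$-sum of polynomial size.
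\end{corollary}
\begin{proof}
The indicator is the sum, over polynomially many accepting leaves, of conjunctions
of $O(\log n)$ bits, each saying that a query has a given answer. Apply
Lemma~\ref{l:and} to these bits.
\end{proof}

\subsection{Separation}

\begin{definition}
Let $\theta$ be a morphism from $A^*$ to a finite group. A word $u=a_1\cdots a_k$
is a \emph{$\theta$-root} of $w$ if
\[
w=z_0a_1z_1\cdots a_kz_k\qquad\text{with }\theta(z_i)=1\text{ for all } i .
\]
A \emph{$\theta$-root of a language} is a $\theta$-root of one of its words.
\end{definition}

With arbitrary predicates, modular quantifiers can find a root by binary search.
A similar search underlies the logarithmic-degree refutations of the induction
principle in~\cite{BP}.

\begin{theorem}\label{t:roots}
Let $pr$ divide $q$, and let $\theta$ be a morphism from $A^*$ to a solvable group
$G$ whose order divides a power of $q$. Two languages with no common $\theta$-root
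are separated by a language of $\MOD_q[\N]$. If $G=\Z_r$, the indicator of the
separator can be taken to be a $(p,r)$-sum of polynomial size.
\end{theorem}
\begin{proof}
For $w\in A^n$ put $g_i=\theta(w_1\cdots w_i)$. Each $g_i$ is computable in
$\CC[q]$ by~\cite{BST,STT}. We find a $\theta$-root of $w$ with $O(\log n)$
queries to the $g_i$ and to the letters.

We maintain an index $i$ and a set $V\subseteq G$ containing $g_i$. For each
$v\in V$ we keep an index $i_v\le i$ with $g_{i_v}=v$, and a $\theta$-root $u_v$ of
the prefix of length $i_v$. Initially $V=\{1\}$, $i=i_1=0$, and $u_1$ is empty.

While $g_n\notin V$, a binary search between $i$ and $n$ finds $l>i$ with
$g_{l-1}\in V$ and $g_l\notin V$. Let $v=g_{l-1}$. The factor
$w_{i_v+1}\cdots w_{l-1}$ has image $1$, so $u_vw_l$ is a $\theta$-root of
$w_1\cdots w_l$. Add $g_l$ to $V$, with this root and the index $l$, and set $i=l$.

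After fewer than $|G|$ rounds, $v=g_n$ belongs to $V$. The suffix after position
$i_v$ has image $1$, so $u_v$ is a $\theta$-root of $w$. Accept if $u_v$ is a
$\theta$-root of the first language. This accepts all words of the first language
and no word of the second. Conclude by Corollary~\ref{c:tree}, noting that for
$G=\Z_r$ every answer is a test.
\end{proof}

\begin{theorem}\label{t:separation}
For $q\ge2$, the following are equivalent.
\begin{enumerate}
\item $q$ is a prime power.
\item Whenever two regular languages with a common neutral letter are separated by
  a language of $\MOD_q[\N]$, they are separated by a language of $\MOD_q[\Reg]$.
\end{enumerate}
If $q$ is not a prime power, then $K_0$ is separated from $L_0$ by a language of
$\MOD_q[\N]$ defined with two nested blocks, and by no language of $\MOD[\Reg]$.
\end{theorem}
\begin{proof}
Let $pr$ divide $q$. Define $\theta\colon A^*\to\Z_r$ by $\theta(a)=1$,
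$\theta(b)=-1$ and $\theta(e)=0$. A word of $K_0$ has value $1$, and each of its
letters $b$ follows a prefix of value $1$. Both properties pass to $\theta$-roots.
A $\theta$-root of $L_0$ contains no $a$. So a common root would contain a $b$, as
its value is $1$, and its first $b$ would follow a prefix of value $0$. Hence there
is no common root. Theorem~\ref{t:roots} and Proposition~\ref{p:insep} now give the
last assertion, and with it $(2)\Rightarrow(1)$.

The converse is the classical Ramsey argument (compare~\cite{BST,Straubing}). Let
$q$ be a power of $p$, and let $R\in\MOD_q[\N]$ separate $K$ from $L$, where $e$
is neutral for both. By Lucas' theorem, a function of the number of true inputs
modulo $q$ is a polynomial of degree less than $q$ over $\Z_p$. So there is $k$
such that, on each $A^n$, the indicator of $R$ is a linear combination over $\Z_p$
of monomials
\[
[w_{i_1}=c_1]\cdots[w_{i_j}=c_j],\qquad
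j\le k,\quad i_1<\dots<i_j,\quad c_1,\dots,c_j\ne e .
\]
For each $l$, Ramsey's theorem gives a length $n$ and a set $J$ of $l$ positions on
which the coefficient of a monomial depends only on the word $c_1\cdots c_j$. One
such coefficient function $\alpha$ occurs for infinitely many $l$.

Given $w$, take such an $l\ge|w|$. Write $w$ on the first positions of $J$, and $e$
elsewhere. On the resulting word the indicator of $R$ equals
$\sum_u\alpha(u)\binom wu$, where $\binom wu$ counts the occurrences of $u$ as a
subsequence of $w$. This sum is therefore $1$ for $w\in K$ and $0$ for $w\in L$.
Its value is definable with blocks modulo $p$ and the order predicate.
\end{proof}

Restricting ultrafilters to regular languages projects $\beta(A^*)$ onto the free
profinite monoid. In these terms the counterexample reads as follows.

\begin{corollary}
Put $\bar c=e^\omega c\,e^{\omega-1}$ for $c\in\{a,b\}$. The profinite equation
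\[
\bar a(\bar b\bar a)^{\omega-1}=\bar b^{\,\omega-1}
\]
holds in $\MOD[\Reg]$. If $q$ is not a prime power, it is not the projection of any
ultrafilter equation of $\CC[q]$.
\end{corollary}
\begin{proof}
The first claim is the computation in Proposition~\ref{p:insep}. An ultrafilter
projecting to the left-hand side contains $K_0$, and one projecting to the
right-hand side contains $L_0$. So the separator of Theorem~\ref{t:separation}
belongs to the first and not to the second.
\end{proof}

\subsection{Common roots are an obstruction}

We next show that the criterion of Theorem~\ref{t:roots} cannot be weakened, except
through the choice of groups, unless $\AND$ is easy.

For a finite monoid $M$, let $D(M)$ be the least submonoid $D$ such that
$xDy\subseteq D$ whenever $xyx=x$ or $yxy=y$. We use the type~II theorem of
Ash~\cite{Ash} (see also~\cite{RZ}) in the following form: for every surjective
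morphism $\alpha\colon A^*\to M$ there is a morphism $\theta$ from $A^*$ to a finite
group such that $\theta(z)=1$ implies $\alpha(z)\in D(M)$.

\begin{theorem}\label{t:converse}
Let $K$ and $L$ be regular languages with neutral letter $e$, which have a common
$\theta$-root for every morphism $\theta$ into a finite group. Then no closed class
which avoids $\AND$ contains a language separating $K$ from $L$.
\end{theorem}
\begin{proof}
Suppose $R$ is such a separator. Let $\alpha\colon A^*\to M$ be a surjective
morphism onto a finite monoid which recognises $K$ and $L$, with $\alpha(e)=1$.
Call $s\in M$ \emph{insertable} if the following holds for each $\epsilon>0$ and
all large $n$. Whenever $w\in A^n$ carries the letter $e$ on an interval $I$ of at
least $n^\epsilon$ positions, we can rewrite $w$ on $I$ so that the new factor has
image $s$ and membership in $R$ is unchanged.

The identity is insertable. A product of two insertable elements is insertable, by
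halving $I$. Let $s$ be insertable, and let $xyx=x$ or $yxy=y$. We show that $xsy$
is insertable.

Fix words $\hat x,\hat y$ with images $x,y$. For large $n$, the interval $I$
contains $m=\lceil n^{\epsilon/3}\rceil$ disjoint subintervals, each of length at
least $n^{\epsilon/3}+|\hat x\hat y|$. For a set $J$ of these subintervals, write
$\hat x$ at the beginning and $\hat y$ at the end of each member of $J$. This
defines a cube of dimension $m$. By Lemma~\ref{l:cube}, some non-empty $J$ leaves
membership in $R$ unchanged. Now insert $s$ between $\hat x$ and $\hat y$ in the
last member of $J$ if $xyx=x$, and in the first member otherwise. The factor on $I$
then has image
\[
(xy)^{|J|-1}xsy=xsy\qquad\text{or}\qquad xsy(xy)^{|J|-1}=xsy,
\]
respectively. It follows that every element of $D(M)$ is insertable.

Let $\theta$ be given by Ash's theorem, and let $a_1\cdots a_k$ be a common
$\theta$-root of $K$ and $L$. There are $s_0,\dots,s_k\in D(M)$ with
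\[
s_0\alpha(a_1)s_1\cdots\alpha(a_k)s_k\in\alpha(K).
\]
Consider $w=e^la_1e^l\cdots a_ke^l$ for large $l$. Inserting $s_0,\dots,s_k$ in its
$k+1$ gaps, one after another, gives a word of $K$ without changing membership in
$R$. So $w\in R$. The same argument applied to $L$ gives $w\notin R$.
\end{proof}

\subsection{Membership}

Finally, first-order quantifiers turn the power of two nested primes into a
counterexample to the Straubing property itself.

\begin{theorem}\label{t:membership}
Let $pr$ divide $q$. The regular language $E_p$ is defined by a sentence
$\exists y\,\forall z\,\psi$, where $\psi$ is a formula of $\MOD_q[\N]$ with two
nested blocks. It is not in $(\FO\circ\MOD)[\Reg]$. Hence neither $\FO\circ\MOD_q$
nor any fragment $\Sigma_k\circ\MOD_q$ with $k\ge2$ has the Straubing property.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:undef} we need only construct the sentence. We follow the
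method by which Hansen and Kouck\'y~\cite{HK} simulate $\ACC$ with two Boolean
layers above $\CC$. No word of length less than $2$ is in $E_p$, so let $n\ge2$.
The number of factors $ab$ in $w^\circ$ is
\[
\kappa(w)=\sum_{i<j}\,[w_i=a]\,[w_j=b]\,[w_{i+1}\cdots w_{j-1}\in e^*].
\]
Let $T=\lceil\log_r(10n^3)\rceil$, and draw $\lambda\in\Z_r^{T\times n}$ uniformly.
Replace the last bracket by the conjunction of the $T$ tests
\[
\sum_{i<l<j,\ w_l\ne e}\lambda_{t,l}=0\qquad(1\le t\le T),
\]
and let $\kappa_\lambda(w)$ be the resulting value modulo $p$. By
Lemma~\ref{l:and}, $\kappa_\lambda$ is a $(p,r)$-sum of polynomial size. For fixed
$w$, each replacement is wrong with probability at most $r^{-T}$. So
$\kappa_\lambda(w)\equiv\kappa(w)$ except with probability at most $1/(10n)$.

Draw independent matrices $\lambda(y,z)$ for $1\le y,z\le n$. For fixed $w$, the
probability that at least $n$ of them give a wrong value is at most
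\[
\binom{n^2}{n}(10n)^{-n}\le(3n)^n(10n)^{-n}<3^{-n}.
\]
There are $3^n$ words, so we can fix the matrices in such a way that fewer than $n$
are wrong on each word.

If $w\in E_p$, some row $y$ contains no wrong matrix, and
$\kappa_{\lambda(y,z)}(w)=1$ for all $z$. If $w\notin E_p$, every row contains a
correct matrix, whose value is not $1$. Thus we can take for $\psi(y,z)$ the
formula expressing that $n\ge2$ and $\kappa_{\lambda(y,z)}(w)=1$.
\end{proof}

\section{Conclusion}

Local equations such as those of~\cite{GKP} describe exactly the closed classes
which avoid $\AND$. They exist for one block of modular quantifiers, and they are
lost once an existential block of large enough arity is available. For nested
modular quantifiers, their existence is equivalent to an open lower bound.

Nesting two primes also breaks the correspondence with the regular theory. Any
proof of Straubing's conjecture for $\MOD_q$ must therefore use more than an
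argument which turns arbitrary separators into regular ones, as Ramsey's theorem
does for prime powers. Likewise, an induction on layers towards the conjecture for
$\FO+\MOD_q$ cannot maintain the Straubing property for every quantifier prefix.

Besides the conjecture itself, two questions remain.
Theorem~\ref{t:roots} uses solvable groups whose order divides a power of $q$,
while Theorem~\ref{t:converse} uses all finite groups, and we have not classified
the separation problems in between. We also do not know whether, for rings and a
fixed arity, the function $\rho$ of Theorem~\ref{t:rings} can be taken constant.

\end{document}
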